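\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

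\title{Equations defining graphs of maps with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset \kk[x_1,\dots,x_n]$ be a linearly presented ideal, generated in degree $d$ and of linear type on the punctured spectrum. Eisenbud and Ulrich conjectured that the torsion of $\Sym_t(I)$ is generated in degree $td$, and that it is killed by the maximal ideal $\m$ if $I$ has a linear resolution. We show that the first assertion is true exactly for $n\le 3$ and the second exactly for $n\le 4$. The first fails for smooth space curves. It also fails for $\m$-primary ideals with any prescribed number of linear steps, and these examples disprove a conjecture of Eisenbud, Huneke and Ulrich on the syzygies of powers. In characteristic zero, we prove the first assertion for $\m$-primary ideals whenever $t\ge n-1$. Our tools are duality for graded strands and Buchsbaum--Eisenbud multipliers.
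\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide how far the linear syzygies of a rational map control the equations of its graph. Fix an infinite field $\kk$, and let $R=\kk[x_1,\dots,x_n]$ with $n\ge2$ and $\m=(x_1,\dots,x_n)$. Linearly independent forms $f_1,\dots,f_N$ of degree $d$ define a rational map $\phi:\PP^{n-1}\dashrightarrow\PP^{N-1}$. The coordinate ring of its graph is the Rees algebra $\bigoplus_t I^t$ of $I=(f_1,\dots,f_N)$. The syzygies of $I$ give the equations of the symmetric algebra, and the remaining equations of the graph form the modules
\[
\A_t=\A_t(I):=\ker\big(\Sym_t(I)\to I^t\big).
\]
Thus $\A_t$ is the torsion of $\Sym_t(I)$, and an element of degree $td+j$ in $\A_t$ is an equation of bidegree $(j,t)$ on $\PP^{n-1}\times\PP^{N-1}$. We say that $I$ is \emph{of linear type on the punctured spectrum} if every $\A_t$ has finite length. This holds when $I$ is $\m$-primary, and when $I$ defines a local complete intersection in $\PP^{n-1}$.

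We study the following conjecture. All numbered references to \cite{EHU} are to its arXiv version.

\begin{conj}[{Eisenbud--Ulrich, \cite[Conjecture 1.6]{EHU}}]\label{conj}
Let $I$ be generated in degree $d$, linearly presented, and of linear type on the punctured spectrum.
\begin{enumerate}[\indent$(a)$]
\item For every $t$, the module $\A_t$ is generated in degree $td$.
\item If $I$ has a linear resolution, then $\m\A_t=0$ for every $t$.
\end{enumerate}
\end{conj}

Part $(a)$ says that $I$ is of \emph{fiber type}: the ideal of the graph is generated by the syzygies of $I$ and the equations of the image of $\phi$. This is known for perfect ideals of height two \cite{MU} and for Gorenstein ideals of height three \cite{KPU17}. Eisenbud, Huneke and Ulrich proved that $\A_t$ is concentrated in degree $td$ if $I$ is $\m$-primary and its resolution is linear for $\lceil n/2\rceil$ steps \cite[Section 9]{EHU}. General bounds for the degrees of such torsion modules are given in \cite{KPU20}. To our knowledge, both parts of the conjecture have remained open.

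Our method comes from the work of Kim and Mukundan \cite{KM} on perfect ideals of height two. They describe the torsion of the symmetric algebra by dualizing a graded strand of a Koszul complex, and they obtain generators and their degrees from Buchsbaum--Eisenbud multipliers. Our symmetric algebras are usually not complete intersections, so we take strands of fixed degree $t$ and use local duality in place of Jouanolou's duality. The first result determines for which $n$ each part of the conjecture is true.

\begin{thmA}[Theorems \ref{thmSmall}, \ref{thmCurve} and \ref{thmLinear}]
Conjecture \ref{conj}$(a)$ holds for all ideals of $R$ if and only if $n\le3$. Conjecture \ref{conj}$(b)$ holds for all ideals of $R$ if and only if $n\le 4$. More precisely, let $e\ge2$.
\begin{enumerate}[\indent$(1)$]
\item There is a local complete intersection curve in $\PP^3$ whose ideal is linearly presented, and for which $\A_2$ is nonzero and generated in degree $2d+e-1$. In characteristic zero the curve is smooth and irreducible.
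\item For $n\ge5$ there is an ideal with a linear resolution, defining a local complete intersection, such that $\m^{e-1}\A_2\ne0$.
\end{enumerate}
\end{thmA}

We then turn to $\m$-primary ideals, the main case considered in \cite{EHU}. In characteristic zero, Yang \cite{Y1,Y2} recently proved another conjecture of that paper: if $I$ is linear for $s$ steps, then $I^t=\m^{td}$ for $t\ge(n-1)/s$. This identifies the target of the map $\Sym_t(I)\to I^t$. Our second result concerns its kernel. It rests on a computation of the multipliers of the Jacobian dual matrix.

\begin{thmB}[Theorem \ref{thmMult}]
Assume that $\kk$ has characteristic zero, and let $I$ be $\m$-primary, generated in degree $d$ and linearly presented. The multipliers of the Jacobian dual of $I$, evaluated at $f_1,\dots,f_N$, generate $\m^{(n-1)d-1}$. For all $t\ge n-1$, the module $\A_t$ is generated in degree $td$.
\end{thmB}

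Eisenbud, Huneke and Ulrich also conjectured that if an $\m$-primary ideal is linear for $s$ steps, then its $t$-th power is linear for $st$ steps \cite[Conjectures 1.4(a) and 1.5]{EHU}. They pointed out that it was unknown whether the powers are even linearly presented. The examples of Sturmfels \cite{Stu} and Conca \cite{Con}, in which powers lose linearity, are not $\m$-primary. Our last result disproves this conjecture.

\begin{thmC}[Theorem \ref{thmPrimary}]
Let $s\ge1$, $d\ge s+3$, $r\ge1$ and $n\ge3r+3$. There is an $\m$-primary ideal $I$, generated in degree $d$ and linear for $s$ steps, with the following property. For every $t$ with $2\le t<r/(d-2)$, the ideal $I^t$ has a minimal relation, and $\A_t$ has a minimal generator, of degree $r+2t+1\ge td+2$.
\end{thmC}

For $s=1$ and $d=4$, the conclusion of Theorem B on $\A_t$ therefore fails whenever $2\le t\le n/6-1$. So the bound $n-1$ has the correct order of growth.

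Section \ref{secPrel} collects background material, and Section \ref{secStrands} sets up the strands and the duality. Theorems A, B and C are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}, respectively.

\section{Preliminaries}\label{secPrel}

We refer to \cite{Eis} for standard facts, including local duality, the acyclicity lemma and the Eagon--Northcott complex.

\subsection{Syzygies of powers and truncations}
For a graded $R$-module $M$, put $M^*=\Hom_R(M,R)$ and
\[
b_i(M)=\sup\{j\mid \Tor_i^R(M,\kk)_j\ne0\}.
\]
An ideal $I$ generated in degree $d$ is \emph{linear for $s$ steps} if $b_i(I)\le d+i$ for $i\le s$. For $s=1$ we call it \emph{linearly presented}. We compute $\Tor^R(M,\kk)$ with the Koszul complex $K(x;M)$, whose basis $e_1,\dots,e_n$ satisfies $\partial e_i=x_i$.

\begin{lemma}[{cf.\ \cite[Proposition 1.7]{EHU}}]\label{lemTrunc}
Let $J$ be an ideal generated in degrees at most $d$, and let $I=J_{\ge d}$. For $t\ge1$ we have $I^t=(J^t)_{\ge td}$, and
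\[
\Tor_i(I^t,\kk)_j\cong\Tor_i(J^t,\kk)_j\qquad\text{for } j>td+i .
\]
\end{lemma}

\begin{proof}
If $g_1,\dots,g_t\in J$ are forms of degree at most $d$, then any monomial of degree $td-\sum\deg g_i$ can be distributed among them so that each has degree $d$. This gives the equality. The module $J^t/I^t$ lives in degrees less than $td$, so $\Tor_i(J^t/I^t,\kk)_j=0$ for $j\ge td+i$. Now use the long exact sequence of $\Tor$.
\end{proof}

\begin{lemma}\label{lemGen}
Let $I$ be generated in degree $d$ and linearly presented.
\begin{enumerate}[\indent$(1)$]
\item For $j\ge td+2$ we have $(\A_t\otimes\kk)_j\cong\Tor_1(I^t,\kk)_j$.
\item If $\Tor_1(\Sym_t(I),\kk)\to\Tor_1(I^t,\kk)$ is surjective, then $\A_t$ is generated in degree $td$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Sym_t(I)$ has generators in degree $td$ and relations in degree $td+1$. Both statements follow from the exact sequence
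\[
\Tor_1(\Sym_t(I),\kk)\to\Tor_1(I^t,\kk)\to\A_t\otimes\kk\to\Sym_t(I)\otimes\kk. \qedhere
\]
\end{proof}

\subsection{Free resolutions and multipliers}
Consider a complex of finite free modules, with fixed bases, over a polynomial ring:
\[
G_\bullet:\quad 0\to G_m\xrightarrow{\alpha_m}\cdots\to G_1\xrightarrow{\alpha_1}G_0 .
\]
Let $r_i=\rk\alpha_i$, and let $I_j(\alpha_i)$ be the ideal of $j\times j$ minors of $\alpha_i$. The unit ideal has infinite height.

\begin{theorem}[{Buchsbaum--Eisenbud, \cite{BE73} and \cite[Theorem 3.1]{BE74}}]\label{thmBE}
\leavevmode
\begin{enumerate}[\indent$(1)$]
\item $G_\bullet$ is acyclic if and only if $\rk G_i=r_i+r_{i+1}$ and $\hgt I_{r_i}(\alpha_i)\ge i$ for $1\le i\le m$.
\item If $G_\bullet$ is acyclic, there are unique elements $a_i\in\wedge^{r_i}G_{i-1}$ such that $a_m=\wedge^{r_m}\alpha_m$ and $\wedge^{r_i}\alpha_i=a_i\circ a_{i+1}^*$ for $i<m$. Here $\wedge^{r_{i+1}}G_i$ is identified with $(\wedge^{r_i}G_i)^*$.
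\end{enumerate}
\end{theorem}

The $a_i$, and also their entries, are called \emph{multipliers}.

\begin{remark}[{cf.\ \cite[Section 4]{KM}}]\label{remRankOne}
If $G_\bullet$ is acyclic and $\coker\alpha_1$ has rank one, then $a_1\in\wedge^{r_1}G_0\cong G_0^*$ lies in the rank one module $\ker\alpha_1^*$. It generates this module when its entries have no common factor.
\end{remark}

\subsection{General sections}\label{secGeneral}
Let $\mathcal E$ be a globally generated vector bundle of rank $\rho$ on a projective space, and let $\OO^N\to\mathcal E$ be given by $N$ general sections. Let $D_i$ be the scheme where this map has rank at most $i$, for $i<\min\{N,\rho\}$. Then $D_i$ is empty or has codimension $(N-i)(\rho-i)$. In characteristic zero, $D_i\setminus D_{i-1}$ is smooth. Both facts follow from Kleiman's transversality theorem \cite{Kle}.

\section{Defining ideals and graded strands}\label{secStrands}

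In this section $I$ is an ideal with a minimal graded free resolution
\[
F_\bullet:\quad 0\to F_3\to F_2\to F_1\to F_0,
\]
in which some terms may be zero. Following Tate \cite{Tate} and Weyman \cite{Wey}, extend the differential of $F_\bullet$ to a derivation of the graded-commutative algebra
\[
C(F_\bullet)=\Sym F_0\otimes{\wedge}F_1\otimes DF_2\otimes{\wedge}F_3 .
\]
Here $F_i$ has homological degree $i$, the letter $D$ denotes divided powers, and $\partial y^{(j)}=y^{(j-1)}\partial y$ for $y\in F_2$. Give each $F_i$ weight one, and let $C^t$ be the strand of weight $t$. It is a complex of finite graded free $R$-modules with $H_0(C^t)=\Sym_t(I)$. When $F_2=0$, it is a strand of the Koszul complex on the equations of $\Sym(I)$.

\begin{prop}\label{propLocal}
Let $\p$ be a prime such that $I_\p$ is the unit ideal or is generated by a regular sequence of length two. Then $H_i(C^t)_\p=0$ for $1\le i\le 3$. If $F_3=0$, this holds for all $i\ge1$.
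\end{prop}

\begin{proof}
The construction $C(-)$ is functorial and takes direct sums to tensor products. The complex $(F_\bullet)_\p$ is the direct sum of the minimal resolution of $I_\p$ and of trivial complexes $R_\p\xrightarrow{1}R_\p$, placed in degrees $(1,0)$, $(2,1)$ or $(3,2)$.

The minimal resolution gives a polynomial ring over $R_\p$, or the Koszul complex on one nonzero element of such a ring. Both are acyclic. A trivial complex in degrees $(1,0)$ or $(2,1)$ gives a complex homotopy equivalent to $R_\p$. One in degrees $(3,2)$ gives the direct sum of $R_\p$, the trivial complex itself, and a complex concentrated in degrees at least $4$. This last type does not occur if $F_3=0$.
\end{proof}

The next proposition is the duality that we need. The spectral sequence argument is standard; compare \cite{GLP,EHU,KPU20}.

\begin{prop}\label{propDual}
Assume that $n\le4$, that $\hgt I\ge2$, and that $I$ is of linear type on the punctured spectrum. Put $E_t=\Ext^n_R(\Sym_t(I),R)$.
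\begin{enumerate}[\indent$(1)$]
\item $(\A_t)_j$ is dual to $(E_t)_{-n-j}$, and $(\A_t\otimes\kk)_j$ is dual to the socle of $E_t$ in degree $-n-j$.
\item $E_t$ is isomorphic to a graded submodule of $H^n\big((C^t)^*\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\A_t=H^0_\m(\Sym_t(I))$, item (1) is local duality.

For (2), let $\p$ have height at most $n-2$. If $I\subset\p$, then $\hgt\p=2$ and $I_\p$ is of linear type. The number of generators of $I_\p$ then equals its analytic spread, which is at most $\dim R_\p=2$. So Proposition \ref{propLocal} applies to every such $\p$. Hence $\Ext^p(H_q(C^t),R)=0$ for $p\le n-2$ and $1\le q\le3$. In the spectral sequence
\[
\Ext^p(H_q(C^t),R)\Longrightarrow H^{p+q}\big((C^t)^*\big),
\]
no differential leaves the position $(n,0)$. Those arriving there start at $(n-1-q,q)$ with $1\le q\le n-1$, and these terms vanish.
\end{proof}

\section{The dual generators in few variables}\label{secA}

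We begin with the positive part of Theorem A.

\begin{theorem}\label{thmSmall}
Let $I$ be generated in degree $d$ and of linear type on the punctured spectrum.
\begin{enumerate}[\indent$(1)$]
\item If $n\le4$ and $I$ has a linear resolution, then $\A_t$ is concentrated in degree $td$.
\item If $n\le3$ and $I$ is linearly presented, then $\A_t$ is generated in degree $td$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $t\ge2$ and that $I$ is not principal. Dividing $I$ by the greatest common divisor of its generators only shifts degrees, so we may also assume that $\hgt I\ge2$.

\noindent(1): The module $C^t_n$ is generated in degree $td+n$. By Proposition \ref{propDual}, $E_t$ vanishes in degrees less than $-n-td$. So $\A_t$ vanishes in degrees greater than $td$.

\noindent(2): The case $n=2$ is covered by (1), so let $n=3$. Then $F_3=0$. Shift degrees so that $F_0$ is generated in degree $0$ and $F_1$ in degree $1$, and write $S_i=\Sym_iF_0$. We have
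\[
C^t_2=(\wedge^2F_1\otimes S_{t-2})\oplus(F_2\otimes S_{t-1}),\qquad
C^t_3=(\wedge^3F_1\otimes S_{t-3})\oplus(F_2\otimes F_1\otimes S_{t-2}).
\]
By Proposition \ref{propDual}, it suffices to show that $H^3((C^t)^*)$ has no socle in degrees at most $-4$.

Let $\xi$ be a cocycle of such a degree, with $x_i\xi=\partial^*\eta_i$ for $i=1,2,3$. The duals of the first summands of $C_2^t$ and $C_3^t$ are generated in degrees $-2$ and $-3$. Since $\deg\eta_i\le-3$ and $\deg\xi\le-4$, we get
\[
\eta_i\in(F_2\otimes S_{t-1})^*,\qquad \xi\in(F_2\otimes F_1\otimes S_{t-2})^* .
\]
On $(F_2\otimes S_{t-1})^*$ the map $\partial^*$ equals $1\otimes\psi^*$, where $\psi:F_1\otimes S_{t-2}\to S_{t-1}$ presents $\Sym_{t-1}(I)$. Thus $\xi$ defines a socle element of $F_2^*\otimes\coker\psi^*$.

Now $\ker\psi^*=\Sym_{t-1}(I)^*$ is reflexive of rank one, hence free. Therefore $\coker\psi^*$ has projective dimension at most two, and so has no socle. It follows that $\xi$ is a coboundary.
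\end{proof}

In four variables we prescribe the last map of the resolution, and let its multiplier produce the ideal. Constructions of space curves with prescribed cohomology go back to Rao \cite{Rao}.

\begin{theorem}\label{thmCurve}
Let $n=4$ and $e\ge2$, and put $N=\binom{e+3}{3}$ and $d=N-e-1$. There is a local complete intersection curve in $\PP^3$ whose ideal $I$ has a resolution
\begin{equation}\label{eqCurve}
0\to R(-d-e-1)\to R(-d-1)^N\to R(-d)^N\to I\to0,
\end{equation}
and for which $\A_2$ is minimally generated by $\binom{e+2}{3}$ elements of degree $2d+e-1$. In characteristic zero the curve can be taken smooth and irreducible. Moreover, Conjecture \ref{conj}$(a)$ fails for every $n\ge4$.
\end{theorem}

\begin{proof}
Let $g$ be the column of the $N$ monomials of degree $e$. Since $\m^e$ is linearly presented, its linear syzygies generate the bundle
\[
\mathcal E=\ker\big(\OO(1)^N\to\OO(e+1)\big)
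\]
of rank $N-1$. Let $\varphi$ be the $N\times N$ matrix whose rows are $N$ general linear syzygies, so that $\varphi g=0$. By Section \ref{secGeneral}, the schemes $D_{N-2}$ and $D_{N-3}$ have codimension at least $2$ and $6$ in $\PP^3$. Hence $\hgt I_{N-1}(\varphi)\ge2$, and $I_{N-2}(\varphi)$ is $\m$-primary.

By Theorem \ref{thmBE}(1), the complex
\[
0\to R(-e-1)\xrightarrow{g}R(-1)^N\xrightarrow{\varphi}R^N
\]
is acyclic. Its multiplier $a_1$ is a row $f$ with $\operatorname{adj}\varphi=\pm gf$ and $f\varphi=0$. The entries of $f$ have degree $N-1-e=d$. Let $I$ be the ideal they generate. Then $I_{N-1}(\varphi)=\m^eI$, so $\hgt I\ge2$. A second application of Theorem \ref{thmBE}(1), with $f$ appended to the complex, shows that \eqref{eqCurve} is exact.

In particular, $I$ is linearly presented and $R/I$ has depth one. For a prime $\p\ne\m$ containing $I$, we have $I_{N-2}(\varphi)\not\subset\p$, so $I_\p$ is generated by two elements. Thus $I$ is the saturated ideal of the local complete intersection curve $D_{N-2}$, and it is of linear type on the punctured spectrum.

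In characteristic zero this curve is smooth, by Section \ref{secGeneral}. Since $\Ext^3(R/I,R)\cong(R/\m^e)(d+e+1)$, the module $H^1_\m(R/I)$ lives in degrees at least $d-2>0$. So the curve is connected, and hence irreducible.

We now compute $\A_2$. For the resolution \eqref{eqCurve}, the strand $C^2$ is
\[
0\to D_2F_2\to F_2\otimes F_1\to\wedge^2F_1\oplus(F_2\otimes F_0)\to F_1\otimes F_0\to\Sym_2F_0 .
\]
Its higher homology has finite length by Proposition \ref{propLocal}. Since the complex has length four, the acyclicity lemma shows that it resolves $\Sym_2(I)$. Its leftmost map has matrix $g$, so
\[
E_2\cong(R/\m^e)(2d+2e+2).
\]
The socle of this module has dimension $\binom{e+2}{3}$ and lies in degree $-2d-e-3$. Proposition \ref{propDual}(1) gives the asserted generators of $\A_2$.

Finally, let $n\ge5$. Take $I\subset\kk[x_1,\dots,x_4]$ as above with $e\ge3$, and put $J=IR+(x_5,\dots,x_n)$. Then $J$ defines a local complete intersection and $b_1(J)=d+1$. By Lemma \ref{lemTrunc}, the ideal $J_{\ge d}$ satisfies the hypotheses of Conjecture \ref{conj}.

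By Lemma \ref{lemGen}(1), $I^2$ has a minimal relation of degree $2d+e-1\ge2d+2$. So does $J^2$, because the part of $K(x;J^2)$ of degree zero in $x_5,\dots,x_n$ is the Koszul complex of $I^2$. Lemmas \ref{lemTrunc} and \ref{lemGen}(1) now give a minimal generator of $\A_2(J_{\ge d})$ in that degree.
\end{proof}

\begin{example}
For $e=2$ we obtain a curve of degree $25$ and arithmetic genus $66$. Its ideal is generated by ten septics and presented by a $10\times10$ matrix of linear forms. The graph of the corresponding map $\PP^3\dashrightarrow\PP^9$ has four minimal equations of bidegree $(1,2)$, and none of bidegree $(0,2)$.
\end{example}

The next theorem completes the proof of Theorem A.

\begin{theorem}\label{thmLinear}
Let $n\ge5$, $e\ge2$ and $d=e+1$. Put
\[
M=\begin{bmatrix}x_4^e&0&x_1&x_2\\ x_5^e&x_1&x_2&x_3\end{bmatrix},\qquad
J=I_2(M)+(x_6,\dots,x_n),\qquad I=J_{\ge d}.
\]
Then $I$ has a linear resolution and defines a local complete intersection, but $\m^{e-1}\A_2(I)\ne0$.
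\end{theorem}

\begin{proof}
The radical of $I_2(M)$ is $(x_1,x_2,x_3x_4)$, which has height three. So $R/J$ is resolved by the tensor product of the Eagon--Northcott complex of $M$ and the Koszul complex on $x_6,\dots,x_n$. This gives $b_i(J)\le d+i$ for all $i$, and $I$ has a linear resolution by Lemma \ref{lemTrunc}.

At a prime $\p\ne\m$ containing $J$, some entry of $M$ is a unit. Then $I_2(M)_\p$ is generated by three elements, and $I_\p=J_\p$ is a complete intersection.

Let $\Delta_{ij}$ be the minor of $M$ on columns $i$ and $j$. Consider the element
\[
\tau=\Delta_{12}\cdot(x_4^{e-1}\Delta_{34})-\Delta_{13}\cdot(x_4^{e-1}\Delta_{24})+\Delta_{14}\cdot(x_4^{e-1}\Delta_{23})\in\Sym_2(I),
\]
in which all six factors have degree $d$. The Pl\"ucker relation shows that $\tau\in\A_2(I)$.

All entries of the resolution of $J$ lie in $\mathfrak a=(x_1,x_2,x_3,x_4^e,x_5^e,x_6,\dots,x_n)$. Hence $J/\mathfrak aJ$ is a free $R/\mathfrak a$-module, and the six minors are part of a basis. The image of $x_5^{e-1}\tau$ in $\Sym_2(J/\mathfrak aJ)$ is therefore $(x_4x_5)^{e-1}$ times a signed sum of three distinct basis elements. This is not zero.
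\end{proof}

\section{Multipliers of the Jacobian dual}\label{secB}

In this section $I=(f_1,\dots,f_N)$ is $\m$-primary and has a linear presentation matrix $\varphi$ with $m$ columns. Write
\[
[L_1\ \cdots\ L_m]=[T_1\ \cdots\ T_N]\,\varphi=[x_1\ \cdots\ x_n]\,B,
\]
where $B$ is a matrix of linear forms in the $T_i$. This is the \emph{Jacobian dual} of $\varphi$; see \cite{SUV}. Let $\theta$ be obtained from $B$ by substituting $f_i$ for $T_i$. The columns $\theta_j$ of $\theta$ are cycles in $K_1(x;I)$.

Let $\sigma=\{j_1<\dots<j_{n-1}\}$ be a set of columns. Since $K(x;R)$ is acyclic, there is a unique form $\omega_\sigma$ of degree $(n-1)d-1$ such that
\begin{equation}\label{eqOmega}
\theta_{j_1}\wedge\dots\wedge\theta_{j_{n-1}}=\omega_\sigma\,\partial(e_1\wedge\dots\wedge e_n).
\end{equation}
Thus the minor of $\theta$ with columns $\sigma$ and row $i$ omitted is $\pm x_i\omega_\sigma$. We will see that the $\omega_\sigma$ are not all zero. They are then the entries of the multiplier $a_1$ of the acyclic complex $0\to R\xrightarrow{x}R^n\xrightarrow{\theta^*}R^m$.

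Let $\Omega$ be the $\kk$-span of the $\omega_\sigma$, and let $V=I_d$. Products of vector spaces of forms, such as $V^t$, are taken in $R$.

\begin{theorem}\label{thmMult}
Assume that $\kk$ has characteristic zero. Then $\Omega=R_{(n-1)d-1}$, and $\A_t$ is generated in degree $td$ for all $t\ge n-1$.
\end{theorem}

The main step is the following lemma. The Koszul strands in its proof are Schur complexes, which are also the tool used in \cite{Y2}.

\begin{lemma}\label{lemOmega}
In characteristic zero, $R_{d-1}V^{n-2}\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\K$ be the Koszul complex on $L_1,\dots,L_m$ over $R[T]=R\otimes\Sym V$. Denote its basis by $w_1,\dots,w_m$, and their $\kk$-span by $W$. Its strand of degree $t$ in the $T_i$ gives a complex of sheaves $\K^t$ on $\PP^{n-1}$, with
\[
\K^t_j=\wedge^jW\otimes\Sym_{t-j}V\otimes\OO(-j),\qquad 0\le j\le t .
\]
The substitution $T_i\mapsto f_i$ gives a map of complexes $\varepsilon_t:\K^t\to\OO(td)$. We write $\HH$ for hypercohomology, placing $\K^t_j$ in cohomological degree $-j$.

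\medskip
\noindent\textbf{Claim 1:} The image of $\HH^0(\K^{n-1}(-1))$ under $\varepsilon_{n-1}$ is $\Omega$.

The terms of $\K^{n-1}(-1)$ are sums of copies of $\OO(-1),\dots,\OO(-n)$, and only the last has cohomology. So projection onto that term gives an isomorphism
\[
\HH^0(\K^{n-1}(-1))\cong\wedge^{n-1}W\otimes H^{n-1}(\OO(-n)).
\]
Each element $w_j-\sum_iB_{ij}e_i$ is a cycle of $K(x;R)\otimes\K$. Hence so is
\[
\zeta_\sigma=\prod_{j\in\sigma}\Big(w_j-\sum_iB_{ij}e_i\Big).
\]
The standard map from $K(x;R)$ to the extended \v Cech complex lowers degrees by $n$. It sends $\bigwedge_{i\notin U}e_i$ to $\pm1/\prod_{i\in U}x_i$. Since $\zeta_\sigma$ does not involve $e_1\wedge\dots\wedge e_n$, its image is a \v Cech $0$-cocycle of $\K^{n-1}(-1)$.

The component of this cocycle for $U=\{1,\dots,n\}$ is $\pm(\bigwedge_{j\in\sigma}w_j)/(x_1\cdots x_n)$. So these cocycles form a basis of $\HH^0$. The component for $U=\{i\}$ is $\pm1/x_i$ times the minor of $B$ with columns $\sigma$ and row $i$ omitted. The map $\varepsilon_{n-1}$ sends it to $\pm\omega_\sigma$. This proves Claim 1.

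\medskip
The derivation $\delta=\sum_if_i\,\partial/\partial T_i$ kills every $L_j$. It therefore induces maps of complexes $\delta:\K^t\to\K^{t-1}(d)$. Euler's formula gives $\varepsilon_{t-1}\delta=t\varepsilon_t$.

\medskip
\noindent\textbf{Claim 2:} The map $\delta:\HH^0(\K^{n-1}(-1))\to\HH^0(\K^{n-2}(d-1))$ is surjective.

Since $I$ is $\m$-primary, the map $V\otimes\OO\to\OO(d)$ is onto. Let $\mathcal M$ be its kernel. Locally $\Sym V\otimes\OO$ is a polynomial ring in one variable over $\Sym\mathcal M$, and $\delta$ is the derivative in that variable. In characteristic zero we get an exact sequence of complexes
\[
0\to\mathcal N\to\K^{n-1}\xrightarrow{\delta}\K^{n-2}(d)\to0,\qquad
\mathcal N_j=\wedge^jW\otimes\Sym_{n-1-j}\mathcal M\otimes\OO(-j).
\]
Because $I$ is linearly presented, the map $W\otimes\OO(-1)\to\mathcal M$ is onto, and hence locally split. Let $\mathcal Z$ be its kernel. The complex $\mathcal N$ is the Koszul strand of degree $n-1$ of this surjection. So its only homology is $\wedge^{n-1}\mathcal Z$, in homological degree $n-1$. It follows that
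\[
\HH^1(\mathcal N(-1))=H^n\big(\PP^{n-1},(\wedge^{n-1}\mathcal Z)(-1)\big)=0,
\]
which proves Claim 2.

\medskip
By the two claims and Euler's formula, $\varepsilon_{n-2}$ maps $\HH^0(\K^{n-2}(d-1))$ onto $\Omega$. This image contains the image of $H^0(\K^{n-2}_0(d-1))=\Sym_{n-2}V\otimes R_{d-1}$, which is $R_{d-1}V^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMult}]
Write $\partial_j=\partial/\partial x_j$. By \eqref{eqOmega}, the Leibniz rule and Lemma \ref{lemOmega},
\[
x_i\Omega\subset V^{n-1},\qquad \partial_jV^{n-1}\subset R_{d-1}V^{n-2}\subset\Omega .
\]
So $\Omega$ is nonzero and stable under all the operators $\partial_jx_i$, hence under all $x_i\partial_j$. In characteristic zero each graded piece of $R$ is an irreducible $\mathfrak{gl}_n$-module. Therefore $\Omega=R_{(n-1)d-1}$.

It follows that $V^{n-1}=R_{(n-1)d}$, which is Yang's theorem \cite{Y1}. If $V^t=R_{td}$ for some $t\ge1$, then $R_{(t+1)d}=R_dV^t\subset VR_{td}=V^{t+1}$. So $V^t=R_{td}$ for all $t\ge n-1$. Fix such a $t$. Then
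\begin{equation}\label{eqSpan}
R_{td-1}=\sum_j\partial_jV^t\subset R_{d-1}V^{t-1}\subset\Omega V^{t-n+1}.
\end{equation}

Since $I^t=\m^{td}$, the space $\Tor_1(I^t,\kk)$ is spanned by the cycles $h\eta$, where $h\in R_{td-1}$ and $\eta=\partial(e_p\wedge e_q)$. On the other hand, every element of $V^{t-1}\theta_j$ lifts to a cycle of $K_1(x;\Sym_t(I))$. By Lemma \ref{lemGen}(2) and \eqref{eqSpan}, it remains to show that
\[
\omega_\sigma\eta\in\sum_jV^{n-2}\theta_j .
\]

For any $n-1$ cycles in $K_1(x;R)$, define $[\eta_1,\dots,\eta_{n-1}]\in R$ by the rule \eqref{eqOmega}. This is an alternating form on the module of cycles, which is torsion-free of rank $n-1$. Cramer's rule gives
\[
\omega_\sigma\eta=\sum_{l=1}^{n-1}\pm[\eta,\theta_{j_1},\dots,\widehat{\theta_{j_l}},\dots,\theta_{j_{n-1}}]\;\theta_{j_l}.
\]
Let $\Theta$ be a wedge product of $n-2$ columns of $\theta$. Then $\eta\wedge\Theta=\partial(e_p\wedge e_q\wedge\Theta)$. So each coefficient in the sum is, up to sign, a minor of $\theta$ of size $n-2$. Such a minor lies in $V^{n-2}$, as required.
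\end{proof}

\section{Primary counterexamples and application to powers}\label{secC}

We now show that, for fixed $t$ and $d$, neither the generators of $\A_t$ nor the relations of $I^t$ have bounded degree.

\begin{theorem}\label{thmPrimary}
Let $s\ge1$, $d\ge s+3$, $r\ge1$ and $n\ge3r+3$. Name $3r+3$ of the variables $y_0,y_1,w$ and $u_j,v_j,z_j$ for $1\le j\le r$. Put
\[
\ell_0=v_1z_1,\qquad \ell_a=u_az_a+v_{a+1}z_{a+1}\quad(0<a<r),\qquad \ell_r=u_rz_r .
\]
Let $Q$ be generated by the squares of all variables other than $y_0,y_1,w$, and let
\[
J=Q+(y_0,y_1,w)^2+(y_0\ell_a\mid a\text{ even})+(y_1\ell_a\mid a\text{ odd}),\qquad I=J_{\ge d}.
\]
Then $I$ is $\m$-primary and linear for $s$ steps. For $2\le t<r/(d-2)$, the ideal $I^t$ has a minimal relation, and $\A_t(I)$ has a minimal generator, of degree $r+2t+1\ge td+2$.
\end{theorem}

The $\ell_a$ satisfy a relation of large degree, given by a multiplier. The variables $y_0$ and $y_1$ keep the even and the odd $\ell_a$ apart in $J$, while the powers of $J$ bring them together. Encoding a module in an ideal by means of square-zero variables is a known device; see \cite{Ull}. We prove the theorem after two lemmas.

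\begin{lemma}\label{lemSteps}
We have $b_i(J)\le2i+3$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $P=R/(Q,y_0,y_1,w)$. Let $P_0$ and $P_1$ be the quotients of $P$ by the even and by the odd $\ell_a$, respectively. The elements $w,y_0,y_1$ give an exact sequence
\begin{equation}\label{eqExt}
0\to(P\oplus P_0\oplus P_1)(-1)\to R/J\to P\to0 .
\end{equation}
The $\ell_a$ of one parity involve disjoint sets of variables. So each of $P,P_0,P_1$ is a tensor product over $\kk$ of algebras of the forms
\[
\kk[y]/(y),\qquad \kk[u]/(u^2),\qquad \kk[u,z]/(u,z)^2,\qquad
\kk[u,z,v,z']/(u^2,z^2,v^2,z'^2,uz+vz').
\]
Each of these is defined in degrees at most two and vanishes in degree three. For the last one, multiplying $uz+vz'$ by the four variables gives the four squarefree cubics modulo squares.

Hence each factor has $b_1\le2$, and $b_i\le i+2\le2i$ for $i\ge2$. The inequalities $b_i\le2i$ pass to tensor products over $\kk$. Now \eqref{eqExt} gives $b_i(R/J)\le2i+1$, and $b_i(J)=b_{i+1}(R/J)$.
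\end{proof}

\begin{lemma}\label{lemRelation}
For every $t\ge2$ we have $\Tor_1(J^t,\kk)_{r+2t+1}\ne0$.
\end{lemma}

\begin{proof}
Write $[\ell_0\ \cdots\ \ell_r]^{\mathsf T}=\alpha\,[z_1\ \cdots\ z_r]^{\mathsf T}$. Here $\alpha$ is an $(r+1)\times r$ matrix of rank $r$ with entries in $\kk[u,v]$. Up to a common sign, its multiplier $\mu$ has the entries
\[
\mu_a=(-1)^a\,v_1\cdots v_a\,u_{a+1}\cdots u_r,\qquad 0\le a\le r .
\]
Since $\mu_0$ and $\mu_r$ are coprime, $\mu$ generates $\ker\alpha^*$ by Remark \ref{remRankOne}. Thus $\sum\mu_a\ell_a=0$ generates the relations on the $\ell_a$ whose coefficients do not involve the $z_j$. These relations have the least possible degree in the $z_j$, and the $\ell_a$ are linearly independent quadrics. So $\mu$ is a minimal relation of the ideal $L=(\ell_0,\dots,\ell_r)$, of degree $r+2$.

Let $\Gamma$ be the quotient of $\mathbb Z^n$ that identifies the multidegrees of $u_az_a$ and $v_{a+1}z_{a+1}$ for $0<a<r$. Then $J$ and $L$ are $\Gamma$-graded. Put $h=y_0y_1w^{2t-3}$, and let $\gamma\in\Gamma$ be the degree of $h\mu_0\ell_0$. Its total degree is $r+2t+1$, and we have just seen that $\Tor_1(hL,\kk)_\gamma\ne0$.

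The monomials
\begin{equation}\label{eqMonomials}
h\,v_1\cdots v_j\,u_j\cdots u_r\,z_j,\qquad1\le j\le r,
\end{equation}
have degree $\gamma$, and there are no others. Indeed, the $\Gamma$-degree determines the total degree in the $z_j$. Also, the kernel of $\mathbb Z^n\to\Gamma$ projects injectively to the $z$-coordinates, so a monomial of degree $\gamma$ is determined by the $z_j$ that divides it.

Say that $\beta\in\Gamma$ \emph{divides} $\gamma$ if $R_\beta\ne0$ and $R_{\gamma-\beta}\ne0$. We claim that $(J^t)_\beta=(hL)_\beta$ for all such $\beta$. If $i\in\{0,1\}$ has the parity of $a$, then
\[
h\ell_a=(y_i\ell_a)(y_{1-i}w)(w^2)^{t-2},
\]
so $hL\subset J^t$.

Conversely, consider a product of $t$ of the listed generators of $J$ whose degree divides $\gamma$. By \eqref{eqMonomials}, no factor is a generator of $Q$, and at most $t-2$ factors equal $w^2$. Every other generator is divisible by $y_0$ or $y_1$, and each of these variables occurs only once in $h$. So exactly $t-2$ factors equal $w^2$. Of the other two, one is $y_0w$ or some $y_0\ell_a$, and the other is $y_1w$ or some $y_1\ell_a$. Together they have degree at most one in $w$ and at most one in the $z_j$. Hence the product is some $h\ell_a$, which proves the claim.

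In degree $\gamma$, the Koszul complex of a $\Gamma$-graded ideal involves only its components in degrees dividing $\gamma$. Therefore $\Tor_1(J^t,\kk)_\gamma=\Tor_1(hL,\kk)_\gamma\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPrimary}]
The ideal $J$ is $\m$-primary and generated in degrees at most three. For $i\le s$ we have $2i+3\le d+i$, so $I$ is linear for $s$ steps by Lemmas \ref{lemTrunc} and \ref{lemSteps}.

The condition $t<r/(d-2)$ is equivalent to $r+2t+1\ge td+2$. By Lemmas \ref{lemTrunc} and \ref{lemRelation}, $I^t$ has a minimal relation of degree $r+2t+1$. By Lemma \ref{lemGen}(1), $\A_t(I)$ has a minimal generator of the same degree.
\end{proof}

\begin{example}
Take $s=1$, $d=4$ and $r=5$. We obtain a linearly presented $\m$-primary ideal, generated by quartics in $18$ variables, whose square has a minimal relation of degree $10$. This square is not linearly presented, whereas \cite[Conjecture 1.5]{EHU} predicts two linear steps.
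\end{example}

Two questions about $\m$-primary ideals are left open by these results.

\begin{question}
\leavevmode
\begin{enumerate}[\indent$(1)$]
\item What is the least $n$ for which Conjecture \ref{conj}$(a)$ fails for an $\m$-primary ideal? By Theorems \ref{thmSmall} and \ref{thmPrimary}, it lies between $4$ and $18$.
\item In characteristic zero, what is the least $t_0(n)$ such that $\A_t$ is generated in degree $td$ for all $t\ge t_0(n)$ and all linearly presented $\m$-primary ideals? For $n\ge18$ we have shown that $\lfloor n/6\rfloor\le t_0(n)\le n-1$.
\end{enumerate}
\end{question}

\end{document}
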